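# Analyticity and break point of the ∞-replica symmetry breaking solution of the Sherrington–Kirkpatrick model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Parisi's order parameter $q(x)$ for the Sherrington–Kirkpatrick model in zero field, at any temperature below the critical one. We prove that $q(x)$ is real analytic for $0<x<x_{\max}$, which disproves the conjecture of Crisanti and Rizzo that it is nowhere analytic. At the break point $x_{\max}$ analyticity does fail. The $n$-th derivative of the inverse function $x(q)$ grows there as $(n!)^2(2\beta/\pi)^{2n}n^{7/2-2x_{\max}}$, with a prefactor that we compute. We also prove that $\liminf_{T\to0}x_{\max}\ge 1/2+5\pi/1024$.

## I. Introduction

Parisi's ∞-replica symmetry breaking (∞-RSB) solution [1] gives the exact free energy of the Sherrington–Kirkpatrick (SK) model [2]. Its order parameter $q(x)$ is unique [3], but is not known in closed form. Crisanti and Rizzo [4] investigated it by high order series and by numerical integration. They conjectured that the Taylor series of $q(x)$ diverges at every point of $0<x<x_{\max}$, and suggested the complex singularities of $\log\cosh y$ as the cause. They also estimated $x_{\max}=0.548\pm0.005$ at $T=0$, above the value $1/2$ given by Parisi–Toulouse scaling [5]. The low temperature regime was later studied by Pankov [6] with a scaling ansatz.

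Rigorous results are more recent. Auffinger and Chen [7] proved that the inverse function $x(q)$ is $C^\infty$ inside any interval of the support of the Parisi measure $dx(q)$. The support was shown to be an interval $[0,q_{\max}]$ by Zhou [8] near $T_c=1$, and by Lopatto [9] for all $T<1$. Ref. [9] also gives smoothness up to the end points and the bound $x_{\max}<2-\sqrt2$. The limit $T\to0$ is treated in Ref. [10], and a non-zero field in Ref. [11]. These results do not decide whether the Taylor series converge, nor whether $x_{\max}$ exceeds $1/2$.

We prove three statements. The first is that, for every $\beta=1/T>1$, *the function $x(q)$ is real analytic on $(0,q_{\max})$, and $q(x)$ is real analytic on $(0,x_{\max})$.* The conjectured divergence thus occurs at no interior point.

The second is that it does occur at the end point. For every $\beta>1$, as $n\to\infty$,

$$
\frac{d^nx}{dq^n}(q_{\max}^-)=A\,(n!)^2\Big(\frac{2\beta}{\pi}\Big)^{2n}n^{7/2-2x_{\max}}\,[1+o(1)],\tag{1}
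$$

$$
A=\frac{\sqrt\pi\,(\pi/2)^{2x_{\max}-5}\,P_0(0)}{\Gamma(1-x_{\max})^2\int dy\,P_0(y)\operatorname{sech}^6y}>0 .\tag{2}
$$

Here $P_0$ is the density of the frozen local field at $q_{\max}$, the field being measured in units of $T$.

The third is

$$
\liminf_{T\to0}x_{\max}(T)\ \ge\ \frac12+\frac{5\pi}{1024}>0.515 .\tag{3}
$$

Section II recalls the equations and the known facts that we use. Analyticity is proved in Section III. In Section IV we bound the expansion of the equations at the break point, and in Section V we extract from it eq. (1). Section VI, which relies only on Section II, proves eq. (3).

## II. The ∞-RSB equations

We take $t=\beta^2q$ as independent variable and put $t_*=\beta^2q_{\max}$. Dots and primes are derivatives in $t$ and $y$, integrals without a differential are over real $y$, and $K$ is a constant which may change from line to line.

By Theorem 1.1 of Ref. [9], for $\beta>1$ the Parisi measure has support $[0,q_{\max}]$. It consists of a density, $C^\infty$ on this closed interval, and of an atom at $q_{\max}$. Defining $x(t_*)$ as the left limit, $x(t)$ is therefore smooth and increasing on $[0,t_*]$, with $x(0)=0$ and $x(t_*)=x_{\max}\in(0,1)$.

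Up to an additive constant in $\phi$, Parisi's equation is

$$
\dot\phi=-\tfrac12(\phi''+x\phi'^2),\qquad \phi(t_*,y)=\log\cosh y .\tag{4}
$$

The magnetization $m=\phi'$ and the field distribution $P$ obey [12]

$$
\dot m=-\tfrac12m''-xmm',\qquad \dot P=\tfrac12P''-x(mP)',\tag{5}
$$

with $m(t_*,y)=\tanh y$ and $P(0,y)=\delta(y)$.

The function $\phi$ is even and non-negative, and it is the uniform limit of the solutions obtained by approximating $x$ with step functions. All the $y$-derivatives of $m$ are bounded, with $|m|\le1$ and $0<m'\le1$ [7,9]. Differentiating twice the stationarity condition $\int Pm^2=q$ gives, on $[0,t_*]$ [7,9,12],

$$
x=\frac{\int P\,m''^2}{2\int P\,m'^3}.\tag{6}
$$

With $\Omega=\partial_t+\frac12\partial_y^2+xm\,\partial_y$ one has $\frac{d}{dt}\int Pu=\int P\,\Omega u$ and

$$
\Omega m=0,\qquad \Omega m'=-xm'^2,\qquad \Omega m''=-3xm'm''.\tag{7}
$$

The last two equations can be read as linear equations with bounded drift and potential. Since $\operatorname{sech}^2(y+d)/\operatorname{sech}^2y$ lies between $e^{-2|d|}$ and $e^{2|d|}$, the Feynman–Kac formula gives

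$$
K^{-1}\operatorname{sech}^2y\le m'\le K\operatorname{sech}^2y,\qquad |m''|\le K\operatorname{sech}^2y,\tag{8}
$$

where $K$ depends only on an upper bound for $t_*-t$.

Finally, as in Refs. [9,11], $Pe^{-x\phi}$ solves the heat equation with killing rate $\dot x\phi$. If $G_t$ is the Gaussian density of variance $t$ and $B$ is a Brownian bridge on $[0,t]$, then

$$
P=G_t\,e^{x\phi-U},\qquad e^{-U(t,y)}=\mathbb E\exp\Big[-\int_0^tdu\,\dot x(u)\,\phi\big(u,\tfrac{u}{t}y+B_u\big)\Big].\tag{9}
$$

In particular $P$ is positive and smooth for $0<t\le t_*$, and all its derivatives have Gaussian decay in $y$.

## III. Analyticity of the order parameter $q(x)$

We solve eqs. (5) and (6) for complex $t$. Complex time is a classical tool for parabolic equations [13], and contraction on a short real interval is familiar for forward–backward systems [14]. Here the two are combined, on a domain which can be reached from both ends of the interval.

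Let $\mathcal B$ be the complex Banach space of pairs $(m,P)$, where $m,m',m''$ are bounded and uniformly continuous and $P\in L^1$. Fix $t_0\in(0,t_*)$. The denominator in (6) is positive at $t_0$. Hence the right side of (6) is a bounded, Lipschitz and holomorphic function on a small closed ball of $\mathcal B$ centred at $(m(t_0),P(t_0))$.

Put $t_\pm=t_0\pm\ell$, and let $\mathcal D$ be the closed square in the complex plane with diagonal $[t_-,t_+]$. For $t\in\mathcal D$ consider

$$
\begin{aligned}
m(t)&=G_{t_+-t}*m(t_+)+\tfrac12\int_t^{t_+}du\;x(u)\,G'_{u-t}*m(u)^2,\\
P(t)&=G_{t-t_-}*P(t_-)-\int_{t_-}^{t}du\;x(u)\,G'_{t-u}*[m(u)P(u)] .
\end{aligned}\tag{10}
$$

The paths are straight segments, $x(u)$ stands for the right side of (6), and the data $m(t_+)$, $P(t_-)$ are those of the Parisi solution.

Every kernel $G_\tau$ in (10) has $|\arg\tau|\le\pi/4$, so that $\|G_\tau\|_1\le K$ and $\|G'_\tau\|_1\le K|\tau|^{-1/2}$. Let the right side of (10) act on continuous maps from $\mathcal D$ to the ball which are holomorphic in the interior. It preserves holomorphy, as one sees by parametrizing the segments by $[0,1]$. As $\ell\to0$ the first terms tend uniformly to the centre of the ball, while the integral terms and their Lipschitz constants are $O(\sqrt\ell)$. For small $\ell$ we thus have a contraction, and a holomorphic solution.

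The same estimates give uniqueness among continuous maps from the real segment $[t_-,t_+]$ to the ball. For small $\ell$ the Parisi solution is such a map, so it coincides with the holomorphic one. Hence $x(t)$ is analytic at $t_0$.

To invert $x$ we need $\dot x>0$. This follows from the argument by which Lopatto excludes gaps in the support, and we include the computation. Fix $0<t<t_*$ and define

$$
z=-\frac{m''}{2m'},\qquad a=xm',\qquad V=x\phi-\log P,\qquad b=V'+z-xm,
$$

$$
A_1=2z^2-a,\quad A_2=b^2-b'+z^2+z',\quad A_3=z^2+3a-2z',\quad A_4=zb+z^2-z'+a .
$$

The inequalities (S1) and (S3)–(S5) of Ref. [9] state that, for $y\ge0$,

$$
z'\ge a,\qquad A_3'\ge0,\qquad V''\ge1/t,\qquad V'''\le0 .\tag{11}
$$

Thus $z,z',b,b'$ are positive for $y>0$. Using $a'=-2za$, we find there

$$
A_1'=2z(2z'+a)>0,\qquad A_2'=2bb'+2z(z'-a)-V'''>0,
$$

$$
A_4'=(zb)'+z(z'+a)+\tfrac12A_3'>0 .
$$

Let $w=Pm'^2$, so that $w'/w=-b-3z$. Equation (6) says that $\int wA_1=0$. Since $w(A_1+A_4)=-(wz)'$, also $\int wA_4=0$. Differentiating (6) with the help of (7) gives

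$$
2\dot x\int Pm'^3=\int w\,\big[(4z^2-2z')^2-48az^2+6a^2\big].\tag{12}
$$

On expanding, the square bracket is seen to equal

$$
A_1A_2+2A_3A_4-w^{-1}\big[w\,(4z^3-11az-bA_1)\big]' .\tag{13}
$$

There are no boundary terms, because by (8) and (11) the functions $z,z',b'$ are bounded. The right side of (12) is therefore a sum of covariances of non-decreasing functions of $|y|$, the first of which is strictly positive. So $\dot x>0$, and $q(x)$ is analytic on $(0,x_{\max})$.

## IV. Expansion of the ∞-RSB equations at the break point

The point $t_*$ can only be a vertex of the square $\mathcal D$, and needs a separate analysis. Put

$$s=t_*-t,\qquad r=\pi/2,\qquad \mu=x_{\max}.$$

In this Section and the next, $x$, $m$ and $P$ denote formal Taylor series in $s$, and $u_n$ or $[u]_n$ is the coefficient of $s^n$ in $u$. The equations are

$$
\partial_sm=\tfrac12m''+xmm',\qquad \partial_sP=-\tfrac12P''+x(mP)',\qquad J\equiv\int P\,(m''^2-2xm'^3)=0 .\tag{14}
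$$

We begin with the terms of order zero. The function $f_0=\cosh^\mu y$ is holomorphic in the plane cut along $\pm i[r,\infty)$. Near $\pm ir$ it is $(r\pm iy)^\mu$ times a holomorphic factor equal to $1$ at that point. Darboux's method [15] gives, uniformly for real $|y|\le1$,

$$
f_0^{(k)}(y)=\frac{\Gamma(k-\mu)}{\Gamma(-\mu)}\Big\{2\operatorname{Re}\big[(-i)^k(r+iy)^{\mu-k}\big]+O\big(k^{-1}|r+iy|^{-k}\big)\Big\}.\tag{15}
$$

For $|y|\ge1$ Cauchy's estimate gives $|f_0^{(k)}|\le Kf_0\,k!\,(1.1\,r)^{-k}$. The same estimates hold for $1/f_0$, with $\mu$ replaced by $-\mu$.

To control $P_0$ we show that $\phi(t,\cdot)$ is holomorphic in the strip $|\operatorname{Im}y|<r$. More precisely, for real $y$ and $|\eta|<r$, the difference $\Delta=\phi(t,y+i\eta)-\phi(t,y)$ satisfies

$$
|\operatorname{Im}\Delta|<r,\qquad \operatorname{Re}\Delta\le0,\qquad \operatorname{Re}e^{\Delta}\ge\cos\eta .\tag{16}
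$$

This holds at $t_*$, where $e^\Delta=\cos\eta+i\tanh y\,\sin\eta$. For $0<x\le1$ the image of the region (16) under $\Delta\mapsto e^{x\Delta}=|z|e^{i\vartheta}$ is

$$|\vartheta|<xr,\qquad |z|\le1,\qquad |z|\,k(\vartheta)\ge\cos^x\eta,\qquad\text{where } k(\vartheta)=\cos^x(\vartheta/x).$$

This set is convex, because $k+d^2k/d\vartheta^2=(1-1/x)\cos^{x-2}(\vartheta/x)\le0$ makes $|z|k(\vartheta)$ concave. On an interval where $x$ is constant, $e^{x\phi}$ solves the backward heat equation, so $e^{x\Delta}$ is an average of its values at the later time. Hence holomorphy and (16) hold for positive step functions $x$, and in general by Vitali's theorem.

It follows that $\operatorname{Re}\phi(t,y+i\eta)\ge\log\cos\eta$. Since $\log\cos(ru/t_*)$ is integrable on $[0,t_*]$, eq. (9) shows that $P_0/f_0$ is holomorphic in the strip and bounded there by $Ke^{-(\operatorname{Re}y)^2/2t_*}$.

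We express these facts through majorants. Write $u\ll v$ if, for every real $y$, the Taylor coefficients of $\zeta\mapsto u(y+\zeta)$ are bounded in modulus by those of $v$. For $0<R\le r$ and $Z=(1-\zeta/R)^{-1}$ we have

$$
\begin{gathered}
m_0\ll KZ,\qquad P_0,\ P_0/f_0\ll Ke^{-y^2/K}Z,\\
f_0\ll Kf_0(y)Z,\qquad f_0'\ll Kf_0(y)Z^{1-\mu},\qquad 1/f_0\ll KZ^{\mu}/f_0(y).
\end{gathered}\tag{17}
$$

We shall repeatedly use the bound

$$
\sum_{i+j=n}i!\,j!\,(i+1)^\nu(j+1)^{\nu'}\le K\,n!\,(n+1)^{\max(\nu,\nu')},\tag{18}
$$

which holds because the end terms dominate. If the term $i=0$ is omitted, $\nu'$ can be replaced by $\nu'-1$ on the right.

The first consequence is the rough bound

$$\theta\equiv\limsup_{n}\,(|x_n|/n!)^{1/n}<\infty.$$

To see this, let $K_0$ be the constant in (17), and put $\omega_0=1$ and $\omega_k=D^{k-1/2}k!$ for $k\ge1$. We claim that, for suitable $C$ and $D$,

$$
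m_k\ll K_0\omega_kZ^{2k+1},\qquad P_k\ll K_0e^{-y^2/K_0}\omega_kZ^{2k+1},\qquad |x_k|\le C(k+1)^2\omega_k .
$$

Assume the first two bounds for $k\le n$ and the third for $k<n$. Solving $J_n=0$ for $x_n$ and using (18) gives $|x_n|\le K(1+CD^{-1/2})(n+1)^2\omega_n$, with $K$ independent of $C$ and $D$. This is the third bound if $C=2K$ and $D\ge C^2$. The evolution equations then give the first two bounds at order $n+1$, with $\omega_{n+1}$ replaced by $K(1+C)(n+1)\omega_n$. This is at most $\omega_{n+1}$ for large $D$, which proves the claim.

From now on we fix $R\le r$ with $\theta<2/R^2$, and put $c_n=n!\,(2/R^2)^n$. We say that a series $u$ has *type* $(\alpha,\nu)$ with weight $w(y)$ if

$$
u_n\ll K\,w(y)\,c_n(n+1)^\nu Z^{2n+\alpha}\quad\text{for all }n,\tag{19}
$$

and $u_n=0$ when $2n+\alpha<0$. Either index can be increased. Types obey the following rules, the first two of which are standard for factorially divergent series [16].

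(a) A $y$-derivative adds $(1,1)$ to the type. If $u$ has type $(\alpha,\nu)$ and $v$ has type $(\alpha',\nu')$, then $uv$ has type $(\alpha+\alpha',\max(\nu,\nu'))$, and the weights multiply. If $u_0=0$, one can replace $\nu'$ by $\nu'-1$. The series $\delta=x-\mu$ has type $(-2,\nu)$ for every $\nu$, so multiplication by $\delta$ adds $(-2,-1)$.

(b) Let $u_0=0$, and let $u$ have type $(0,\nu)$ and weight $1$. Applying (18) to $u/s$ gives $[u^p]_n\ll K^pc_{n-p+1}(n-p+2)^\nu Z^{2n}$. Summing over $p$, any convergent power series in $u$ has type $(0,\nu)$.

(c) The numbers $a_n=\Gamma(2n+\alpha)/(2^nn!R^{2n})\asymp c_nn^{\alpha-3/2}$ satisfy $\frac12(a_nZ^{2n+\alpha})''=(n+1)a_{n+1}Z^{2n+2+\alpha}$. Let $\partial_su=\pm\frac12u''+S$, where $S$ has type $(\alpha+2,\nu+1)$ and $u_n=0$ for $2n+\alpha\le0$. The best constants in $u_n\ll b_n\,w\,a_nZ^{2n+\alpha}$ then obey

$$
b_{n+1}\le b_n+K(n+1)^{\nu-\alpha+1/2}.\tag{20}
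$$

In particular, if $u_0=0$ and $\nu>\alpha-3/2$, then $u$ has type $(\alpha,\nu)$.

We now show that $m$ has type $(1,\nu)$ for some $\nu$, with weight $1$. The series $\hat m(\sigma)=\partial_\zeta\log(e^{\sigma\partial_\zeta^2/2}Z^\lambda)$ solves $\partial_\sigma\hat m=\frac12\hat m''+\hat m\hat m'$ with $\hat m(0)=\lambda Z/R$. It has non-negative coefficients and, by (a)–(c), type $(1,\lambda-1/2)$. Let

$$\sigma(s)=s(1+v),\qquad v=\sum_{n\ge1}\frac{|x_n|}{n+1}s^n .$$

Then $d\sigma/ds$ majorizes both $1$ and $x$. For large $\lambda$, induction on the order shows that $\hat m(\sigma(s))$ majorizes $m$. Expanding $(1+v)^k$, writing $n=k+p+i$ and using (b), we get

$$
\sum_kc_k[\sigma^k]_n\le K\sum_{p,i}\frac{K^p}{p!}\,c_{n-i}\,c_{i+1}\le Kc_{n+1}.
$$

So the substitution raises $\nu$ by at most one, which proves the assertion.

The sharp value of $\nu$ is

$$\gamma=-\mu-\tfrac12 .$$

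To obtain it we use a Cole–Hopf transformation with the constant parameter $\mu$. Define $\psi$ by $\psi_0=0$ and $\partial_s\psi=\frac12(m'+xm^2)$, and put $f=f_0e^{\mu\psi}$. Then

$$
m=\frac{f'}{\mu f},\qquad \partial_sf=\tfrac12f''+\tfrac12\delta\,mf' .\tag{21}
$$

Let $F=e^{s\partial_y^2/2}f_0$ and $g=F'$, so that $g_n=f_0^{(2n+1)}/(2^nn!)$. By (17) and (c), $g$ has type $(1-\mu,\gamma)$ and $F-f_0$ has type $(-\mu,\gamma-1)$. These series and $f$ have weight $f_0$.

Disregard the second index for a moment. The first index is $0$ for $\psi$, hence $2$ for $f'$, and $-1$ for $f-F$ by (21) and (c). So for some $\nu\ge\gamma$, $m$ has type $(1,\nu)$ and $f'$ has type $(1-\mu,\nu)$.

This statement improves itself. The source in (21) has type $(-\mu,\nu-1)$, so $f-F$ has type $(-2-\mu,\nu-2)$ by (c). With $\nu_1=\max(\nu-1,\gamma)$, it follows that $f'$ has type $(1-\mu,\nu_1)$, and that $(f-f_0)/f_0$ has type $(0,\nu_1-1)$ and weight $1$. By (b), $1/f$ has type $(\mu,\nu_1-1)$, and so $m$ has type $(1,\nu_1)$. After finitely many steps $\nu=\gamma$. Writing $\mu m-g/f_0=(f'-g)/f+g\,(1/f-1/f_0)$, we conclude that

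$$
m\ \text{ has type }(1,\gamma),\qquad m-\frac{g}{\mu f_0}\ \text{ has type }(1,\gamma-1).\tag{22}
$$

Finally $\rho=P/f$ obeys the linear equation

$$\partial_s\rho=-\tfrac12\rho''+\delta\,\big[(m\rho)'+\tfrac12\mu m^2\rho\big].$$

Apply (20) with $\alpha=1$. Up to order $n$ the source has type $(3,-1/2)$, with a constant proportional to $\max_{k\le n}b_k$. Thus $b_{n+1}\le[1+K(n+1)^{-2}]\max_{k\le n}b_k$, and $b_n$ is bounded. Multiplying by $f$,

$$
P\ \text{ has type }(2,-\tfrac12),\ \text{ with a Gaussian weight.}\tag{23}
$$

## V. Large order behaviour of the expansion

Inserting (22) and (23) directly in $J_n=0$ overestimates $x_n$ by a factor of about $2^n$, because it ignores cancellations in the $y$-integral. We take these into account by eliminating from $J_n$ all the coefficients of $m$ and $P$ of order larger than $n/2$.

Let $h=\lfloor n/2\rfloor$ and $L=n-h$. A bar denotes truncation after order $h$, and a tilde the remainder, as in $m=\bar m+\tilde m$. A product of two remainders does not contribute at order $n$. Hence

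$$
0=[J(\bar m,\bar P,\bar x)]_n+\int\big[J_m\tilde m+J_P\tilde P-2\tilde x\,Pm'^3\big]_n ,
$$

where $J_m=2(Pm'')''+6x(Pm'^2)'$ and $J_P=m''^2-2xm'^3$.

Define two polynomials $\Lambda,\Xi$ in $s$, of degree $L$, by $\Lambda_0=\Xi_0=0$ and, for $0\le l<L$,

$$
\begin{aligned}
(n-l)\Lambda_{l+1}&=\big[J_m+\tfrac12\Lambda''-xm\Lambda'-xP\,\Xi'\big]_l,\\
(n-l)\,\Xi_{l+1}&=\big[J_P-\tfrac12\Xi''-xm\,\Xi'\big]_l .
\end{aligned}\tag{24}
$$

Multiply the two evolution equations (14) by $\Lambda$ and $\Xi$, take the coefficient of $s^n$, and integrate over $y$. We have

$$[\Lambda\,\partial_sm]_n=\sum_{l<L}(n-l)\Lambda_{l+1}\tilde m_{n-l},\qquad [\Lambda m'']_n=\Lambda_Lm_h''+[\Lambda\tilde m'']_n,$$

and similarly for $P$. To this order $xmm'=\bar x\bar m\bar m'+x(m\tilde m)'+\tilde xmm'$, and $x(mP)'$ expands in the same way. After integration by parts, eq. (24) reduces the terms containing $\tilde m$ and $\tilde P$ to $\int[J_m\tilde m+J_P\tilde P]_n$. Eliminating this integral gives the exact identity

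$$
0=[J(\bar m,\bar P,\bar x)]_n+\tfrac12\int(\Lambda_Lm_h''-\Xi_LP_h'')+\int\big[\Lambda\bar x\bar m\bar m'+\Xi\bar x(\bar m\bar P)'\big]_n+\sum_{l<L}e_l\,x_{n-l},\tag{25}
$$

where $e=\int[-2Pm'^3+\Lambda mm'+\Xi(mP)']$.

In estimating (25) the first index of a type no longer matters, as long as it does not depend on $n$. We call the second index the *exponent*. All integrands have a Gaussian weight.

Consider the recursion

$$
(n-l)Y_{l+1}=\big[S\pm\tfrac12Y''-xmY'\big]_l,\qquad Y_0=0,\quad 0\le l<L .\tag{26}
$$

We claim that if $S$ has exponent $\nu+1\ge\gamma$, with constant $1$ in (19), then $Y$ has exponent $\nu$ with constant $O(n^{-1/2})$. Indeed, by rule (a), the best constant $b_l$ for the orders up to $l$ obeys

$$
b_{l+1}\le\max\Big\{b_l,\ \frac{(l+K)\,b_l+K}{n-l}\Big\}.
$$

For large $n$ the bound $b_l\le K/\sqrt n$ propagates as long as $l\le n/2-\sqrt n$. Each of the remaining $O(\sqrt n)$ steps multiplies $b_l$ by at most $1+2K/n$ and adds at most $2K/n$. This proves the claim.

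It follows that $\Xi$ has exponent $\gamma+1$ with constant $O(n^{-1/2})$. For $\Lambda$ we also need the leading term. Put $W=2P_0/(\mu f_0)$. By (22) and (23), $J_m-Wg''''$ has exponent $\gamma+3$. Define $Y$ by

$$
\Lambda_l=\tau_lWg_l''+Y_l,\qquad \tau_l=2\binom nl^{-1}\sum_{j<l}\binom nj .\tag{27}
$$

The numbers $\tau_l$ increase with $l$, up to

$$\tau_L=\frac{2^nh!\,L!}{n!}\,[1+O(n^{-1/2})]=O(\sqrt n).$$

They satisfy $(n-l)\tau_{l+1}=(l+1)(2+\tau_l)$, while $g_l''''=2(l+1)g''_{l+1}$. The terms in $Wg_l''''$ therefore cancel when (27) is inserted in (24). What remains is eq. (26) for $Y$, with a source of exponent $\gamma+3$ and constant $O(\sqrt n)$. Thus $Y$ and $\Lambda$ have exponent $\gamma+2$, with constants $O(1)$ and $O(\sqrt n)$ respectively.

Two more estimates are needed. First, consider a product of a fixed number of series, all truncated at order at most $L$, whose two largest exponents are $\nu_1,\nu_2$. For real $y$, and apart from the weight, its $n$-th coefficient is

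$$
O\big(c_hc_L\,n^{\nu_1+\nu_2}\big),\tag{28}
$$

and the terms with three or more factors of positive order gain a further factor $1/n$.

To see this, let $k$ be the sum of all the orders in a term except the two largest, and let $k'=\min(k,\lfloor n/4\rfloor)$. By log-convexity, the product of the factorials of the orders is at most $L!\,(h-k')!\,k'!=h!\,L!/\binom h{k'}$. So the terms with $k>n/4$ are exponentially smaller than (28). For $k\le n/4$ the two largest orders are comparable with $n$, and the number of terms is polynomial in $k$. It remains to note that $\sum_{1\le k\le n/4}k^K/\binom hk=O(1/n)$.

Second, by (15), $g_l''/f_0$ is concentrated on $|y|\lesssim l^{-1/2}$. Together with (22) this gives, for any Gaussian weight $w$,

$$
\int w\,|g_l''|/f_0+\int w\,|m_l''|\le Kc_l\,l^{\gamma+3/2}.\tag{29}
$$

We now compare the terms of (25) with

$$
E_n=c_hc_L\,n^{2\gamma+4}\asymp n!\,R^{-2n}n^{7/2-2\mu},
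$$

recalling that the exponent of $P$ is less than $\gamma+1$.

- By (28), the first term is $O(E_n/n)$, apart from $\int P_0m_h''^2$ when $n$ is even. That integral is $O(E_n/\sqrt n)$ by (29).
- The term $\int Y_Lm_h''$ is $O(E_n/\sqrt n)$, also by (29).
- The term $\int\Xi_LP_h''$ and the second integral in (25) are $O(E_n/\sqrt n)$, by (28) and the bounds on $\Lambda$ and $\Xi$.
- In $\tau_L\int Wg_L''m_h''$ we can replace $m_h''$ by $g_h''/(\mu f_0)$, with an error $O(E_n/\sqrt n)$, by (22).

Since $e_0=-2\int P_0\operatorname{sech}^6y$, we arrive at

$$
2x_n\int P_0\operatorname{sech}^6y=I_n+O(E_n/\sqrt n)+\sum_{l=1}^{L-1}e_l\,x_{n-l},\qquad
I_n=\frac1{n!}\int P_0\,\frac{f_0^{(2L+3)}f_0^{(2h+3)}}{\mu^2f_0^2},\tag{30}
$$

where $I_n=O(E_n)$ by (29).

For the last sum we have $|e_l|\le K\sqrt n\,c_l\,l^K$. Moreover $\binom nl\ge\frac{n}{2l}\,\frac{4^l}{2l+1}$ for $1\le l\le n/2$. Therefore

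$$
\sum_{l=1}^{L-1}|e_l|\,\frac{E_{n-l}}{E_n}\le K\sqrt n\sum_{l=1}^{L-1}2^l\,l^K\binom nl^{-1}=O(n^{-1/2}).
$$

Induction on $n$ gives $x_n=O(E_n)$, so that the sum in (30) is also $O(E_n/\sqrt n)$.

In particular $\theta\le1/R^2$ for every $R\le r$ such that $\theta<2/R^2$. If we had $\theta\ge2/r^2$, the choice $R^2=3/(2\theta)$ would give a contradiction. Hence $\theta<2/r^2$, and all the above estimates hold with $R=r$.

It remains to evaluate $I_n$. The region $|y|\ge1$ is exponentially negligible. For $|y|\le1$ we insert (15) and put $y=rv/\sqrt n$. The products of two contributions from the same branch point carry a phase $e^{\pm2i\sqrt n\,v}$, and drop out by the Riemann–Lebesgue lemma. Each of the two products from opposite branch points is asymptotic to $(-1)^nr^{2\mu-2n-6}e^{-v^2}$. By dominated convergence,

$$
I_n=(-1)^n\,\frac{2\sqrt\pi\,r^{2\mu-5}P_0(0)}{\Gamma(1-\mu)^2}\;n!\,r^{-2n}n^{7/2-2\mu}\,[1+o(1)].\tag{31}
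$$

Since $d^nx/dq^n=(-\beta^2)^nn!\,x_n$ at $q_{\max}^-$, eqs. (30) and (31) prove (1) and (2).

The Taylor series of $x(q)$ at $q_{\max}$ thus has zero radius of convergence. It follows that the increasing branch of $q(x)$ has no analytic continuation through $x_{\max}$. Such a continuation would have a non-zero derivative, since $dx/dq$ is bounded, and hence an analytic inverse.

## VI. The break point at low temperature

At $t_*$, eq. (6) says that $x_{\max}$ is the average of $2\sinh^2y$ with weight $P_0\operatorname{sech}^6y$. A constant $P_0$ would give exactly $1/2$. We therefore have to show that $P_0$ grows with $|y|$, at a rate which does not vanish as $T\to0$. Below, pointwise inequalities are for $y\ge0$, and we write $M=\tanh y$, $S=\operatorname{sech}y$ and $s=t_*-t$.

We start with two bounds on $m$. Since $\frac12M''+xMM'\le0$, the maximum principle gives $m\le M$. Next, let $\kappa$ solve $\dot\kappa=2\kappa(\kappa-x)$ with $\kappa(t_*)=1$. As $\dot x\ge0$, we have $x\le\kappa\le1$ for $t\le t_*$. By (7), the function $D=-m''-2\kappa mm'$ obeys

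$$
\Omega D-(2\kappa-3x)\,m'D=4\kappa(\kappa-x)\,mm'(m'-1)\le0 .
$$

It vanishes at $t=t_*$ and at $y=0$, so by the maximum principle in backward time

$$
-m''\ge2\kappa\,mm'\ge0 .\tag{32}
$$

We turn to $P$. With $U$ as in (9), put $N=U'$. Then $N$ is odd, $|N|\le x(t)$, and

$$
\frac{P'}{P}=xm-N-\frac yt,\qquad \dot N=\tfrac12N''-NN'-\frac{(yN)'}{t}+\dot xm .\tag{33}
$$

Suppose that a smooth bounded function $\bar N$ satisfies $\bar N(t,0)=0$, $\bar N'\ge0$ and

$$
\partial_t\bar N\ge\tfrac12\bar N''-\bar N\bar N'+\dot xm .\tag{34}
$$

The difference $d=N-\bar N$ then obeys $\dot d\le\frac12d''-(N+y/t)\,d'-(\bar N'+1/t)\,d$. Hence the supremum of its positive part does not increase with $t$.

The choice $\bar N=xm$ satisfies (34), the left side exceeding the right by $-xm''$. Since $N$ and $xm$ vanish uniformly as $t\to0$, we get $N\le xm$. Therefore $-y/t\le P'/P\le2$.

These bounds prevent $x$ from falling quickly below $t_*$. By (32) and an integration by parts,

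$$
\int Pm''^2\ge-\kappa\int Pm\,(m'^2)'\ge\kappa\int Pm'^3-\frac\kappa t\int P\,y\,mm'^2 .
$$

Fix $s_0$, and let $s\le s_0$ and $t\ge1$. We have $e^{-y^2/2}\le P(t,y)/P(t,0)\le e^{2|y|}$. By (8), the last integral is then at most $K\int Pm'^3$, where $K$ depends only on $s_0$. Thus

$$x\ge\frac\kappa2\Big(1-\frac Kt\Big),\qquad \frac{d}{ds}\frac1\kappa=2-\frac{2x}\kappa\le1+\frac Kt .$$

Since $q_{\max}\to1$ as $T\to0$ (Theorem 1.2 of Ref. [10]), $t_*$ diverges, and we obtain

$$
x(t_*-s)\ge\frac1{2(1+s)}-o(1)\qquad\text{as }T\to0,\ \text{uniformly for }0\le s\le s_0 .\tag{35}
$$

We can now use a better comparison function. Fix $\epsilon>0$, take $s_0=1/(6\epsilon)$, and put

$$
\bar N=M\,(X-aS),\qquad X=x(t)+\epsilon,\qquad a=\frac1{6(1+s)} .
$$

For small $T$, eq. (35) gives $X\ge3a$ on $0\le s\le s_0$. In particular $\bar N'=S(XS+a-2aS^2)\ge0$. At $s=s_0$ we have $a\le\epsilon$, so that $\bar N\ge xM\ge N$.

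Since $m\le M$ and $\dot a=6a^2$, condition (34), divided by $MS$, follows from

$$
6a^2\le a\big(\tfrac12+X\big)+(X+X^2-a^2)\,S-3a(1+X)\,S^2+2a^2S^3 .
$$

The right side is concave on $0\le S\le1$, so it is enough to check the end points. At $S=0$ it is at least $a/2+3a^2$. At $S=1$ it equals $X-\frac52a+(X-a)^2\ge a/2+4a^2$. Both values are at least $6a^2$, because $a\le1/6$.

Hence $N\le\bar N$ at $t_*$, that is,

$$
\frac{P_0'}{P_0}\ge\frac16MS-\epsilon M-\frac y{t_*}.\tag{36}
$$

The ratio of $P_0$ to $S^\epsilon\exp(-S/6-y^2/2t_*)$ is thus non-decreasing in $|y|$. By Chebyshev's inequality, replacing $P_0$ with the latter function cannot increase the average of $2\sinh^2y$. We let $T\to0$ and then $\epsilon\to0$. Using $4M^2S^4-S^6=-(MS^4)'$ and integrating by parts, we find

$$
\liminf_{T\to0}\,(2x_{\max}-1)\ge\frac16\,\frac{\int M^2S^5e^{-S/6}}{\int S^6e^{-S/6}}\ge\frac16\,\frac{\int M^2S^5}{\int S^6}=\frac16\cdot\frac{\pi/16}{16/15}=\frac{5\pi}{512}.
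$$

The second inequality is again Chebyshev's, since $M^2/S$ and $e^{-S/6}$ both increase with $|y|$. This proves eq. (3).

## VI. Conclusions

At every temperature of the spin glass phase, the order parameter of the zero field SK model is analytic on $0<x<x_{\max}$ and singular at $x_{\max}$. The singularities of $\log\cosh y$ do produce a divergent series, as Ref. [4] proposed. In the interior, however, their effect is removed by the parabolic smoothing of $m$ and $P$. At the break point they fix the growth rate in eq. (1) through their position $\pm i\pi/2$, and the power of $n$ through their exponent $x_{\max}$.

At low temperature, eq. (3) and the upper bound of Ref. [9] give $0.515<x_{\max}<0.586$. This excludes the Parisi–Toulouse value and agrees with the estimate of Ref. [4]. Our arguments do not show that $x_{\max}$ has a limit as $T\to0$, and they do not decide whether the Taylor series at the other end point, $x=0$, converges.
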